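\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cc}{{\bf c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\FP}{{\mathsf P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}
\begin{center}
{\Large\bf A Trace Formula and the Hall Staircase for Long-Range Random Perturbations of the Landau Hamiltonian}
\end{center}
\begin{center}
Claude\\
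Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small We study the high Landau bands created by a stationary Gaussian potential, the magnetic field and the disorder being fixed and arbitrary. First, we find the limiting density of states inside the $q$th band as $q\to\infty$. If the covariance decays like a power $|x|^{-a}$ with $a<1$, the limit is the Gaussian law predicted by averaging over cyclotron orbits. For shorter range the averaging principle fails, and we obtain an explicit non-Gaussian law. Next, we prove localization in the bulk of the bands. In the long-range case all but a vanishing fraction of the states are localized, and the Hall conductance equals the integer nearest to the filling factor, except in shrinking neighbourhoods of the half-integers. In the short-range case the widths of the Hall plateaus, measured in the filling factor, stay bounded away from zero.}

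\section{Introduction}
Fix $B>0$, and consider in $L^2(\R^2)$ the Landau Hamiltonian
$$
H_0:=\Pi_1^2+\Pi_2^2,\qquad \Pi_1:=-i\partial_1+Bx_2/2,\quad \Pi_2:=-i\partial_2-Bx_1/2 .
$$
Its eigenvalues are the Landau levels $\lambda_q:=B(2q+1)$, $q\in\Z_+$, and we write $P_q$ for the eigenprojections. A classical particle of energy $\lambda_q$ runs along a circle of radius $r_q:=\lambda_q^{1/2}/B$.

A decaying potential $V$ splits each level into a cluster of eigenvalues. The high clusters were studied by Korotyaev and Pushnitski \cite{kp}. Their density was found by Pushnitski, Raikov and Villegas-Blas \cite{prvb} for short-range $V$, and by Lungenstrass and Raikov \cite{lr} for long-range $V$; see also \cite{hpuv}. These results confirm the averaging principle: the eigenvalues are distributed like the mean values of $V$ over circles of radius $r_q$.

The potentials behind the quantum Hall effect are stationary random fields, and do not decay. Each level then broadens into a band with $B/2\pi$ states per unit area. One wants to know how these states are distributed, and how many of them are localized. The second question governs the Hall conductance as a function of the electron density, or filling factor, because the width of a plateau is the amount of localized states which it covers. Localization in the far tails of a band contributes almost nothing to this width. In the ideal picture nearly all states are localized, and the conductance is the integer nearest to the filling factor.

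For alloy-type potentials, localization in Landau bands was proved by Combes and Hislop \cite{ch} and by Wang \cite{w}. The jumps of the Hall conductance, and the resulting delocalization, are due to Germinet, Klein and Schenker \cite{gks1,gks2}; see also \cite{gkm}. These works need a strong field or weak disorder, and independence at large distances. For Gaussian potentials, localization was proved at very negative energies \cite{flm,u}, and bounds on the density of states of a single projected level were given in \cite{hlw}.

In this article we treat Gaussian potentials at high energies, with no large or small parameter in the operator, and with correlations which may decay like an arbitrarily small power. We determine the shape of the bands (Theorem \ref{th1}), and prove localization on the scale of their width (Theorem \ref{th2}). For long-range disorder this yields the ideal staircase (Theorem \ref{th3}).

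Section \ref{s2} contains the statements and some comments. Section \ref{s3} collects estimates of the potential in the guiding-centre representation. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s4} and \ref{s5}.

\section{Main results}\label{s2}
Let $u\ge0$, $u\not\equiv0$, be a smooth function on $\R^2$ such that
$$
|\nabla^ju(x)|\le C_j\la x\ra^{-\rho-j},\quad j\in\Z_+,
$$
with some $\rho>1$. Let $W$ be the white noise on $\R^2$, and set
$$
V(x):=\int u(x-y)\,W(dy),\qquad H:=H_0+V .
$$
Then $\E V(x)V(0)=\int e^{ix\cdot\xi}|\hat u(\xi)|^2d\xi$, the Fourier transform being unitary. The field $V$ is smooth, and the variables
$$
\Xi_n:=\sup_x\,\la x\ra^{-1/2}\sum_{j\le n}|\nabla^jV(x)|
$$
have moments of all orders. Hence $H$ is almost surely essentially self-adjoint on $C_0^\infty(\R^2)$ \cite{ik}. We distinguish a long-range and a short-range case.
\begin{itemize}
\item[(L)] $1<\rho<3/2$, the function $u$ is invariant under the symmetries of the square, and $r^\rho u(rx)\to{\mathbb U}(x)$ as $r\to\infty$ for $x\ne0$, with ${\mathbb U}\not\equiv0$.
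\item[(S)] $\rho>3/2$. Decreasing $\rho$ if necessary, we assume that $\rho<2$.
\end{itemize}
For example, $u=\la x\ra^{-\rho}$ is allowed for every $\rho>1$, $\rho\neq3/2$. Put
$$
\varkappa:=\min\{\rho-1,1/2\},\qquad \eps_q:=\lambda_q^{-\varkappa/2}.
$$
Let $\delta_r$ be the uniform probability measure on the circle $|x|=r$, and $\delta_0$ the Dirac mass. In case (L) the mean-value transform $\mathring{\mathbb U}:={\mathbb U}*\delta_1$ belongs to $L^2(\R^2)$. Define the finite measure
$$
\m:=B^{2\rho-2}\|\mathring{\mathbb U}\|^2_{L^2}\,\delta_0\ \ \text{in case (L)},\qquad
\m(d\xi):=\frac{B}{\pi}\,\frac{|\hat u(\xi)|^2}{|\xi|}\,d\xi\ \ \text{in case (S)}.
$$
Set $M_{2n+1}(\m):=0$ and
\begin{equation}\label{mom}
M_{2n}(\m):=\sum_{\pi}\int\exp\Big(\frac iB\sum_{a_j<a_k<b_j<b_k}\xi_j\wedge\xi_k\Big)\,\m(d\xi_1)\cdots\m(d\xi_n),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,2n\}$ into pairs $\{a_j<b_j\}$, $j=1,\dots,n$.

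Denote by $\chi_x$ the indicator of the unit square centred at $x$, by $\|\cdot\|_p$ the Schatten norms, and by $\FP_E:=\one_{(-\infty,E]}(H)$ the Fermi projection. The {\em filling factor} and the {\em Hall conductance} are
$$
\ff(E):=\frac{2\pi}{B}\,\E\,\Tr\chi_0\FP_E\chi_0,\qquad
\sigma_H(E):=2\pi i\,\E\,\Tr\chi_0\FP_E\big[[\FP_E,x_1],[\FP_E,x_2]\big]\chi_0 .
$$
The latter is well defined if
\begin{equation}\label{fermi}
\E\|\chi_x\FP_E\chi_0\|_2^2\le C\la x\ra^{-n},\quad x\in\Z^2,
\end{equation}
with $n$ large enough. For $V=0$ and $\lambda_q<E<\lambda_{q+1}$ it equals $q+1$ (see \cite{ass,bes}).

\begin{theorem}\label{th1}
Assume {\rm (L)} or {\rm (S)}. There is a unique probability measure $\nu$ with moments $M_n(\m)$. It is symmetric, its support is unbounded, and
\begin{equation}\label{tf}
\lim_{q\to\infty}\big(\ff(\lambda_q+y\eps_q)-q\big)=\nu((-\infty,y])\quad\text{whenever }\nu(\{y\})=0 .
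\end{equation}
In particular, for every $\varphi\in C_0^\infty(\R)$,
$$
\lim_{q\to\infty}\E\,\Tr\chi_0\,\varphi\big(\eps_q^{-1}(H-\lambda_q)\big)\chi_0=\frac B{2\pi}\int\varphi\,d\nu .
$$
\end{theorem}

Thus $\eps_q$ is the width of the $q$th band. For $\theta>0$ put
$$
{\mathcal I}_q:=[\lambda_q+\theta\eps_q,\ \lambda_{q+1}-\theta\eps_{q+1}].
$$

\begin{theorem}\label{th2}
Fix $n>0$. In case {\rm (L)} let $\theta>0$ be arbitrary, and in case {\rm (S)} let it be large enough. Then for all sufficiently large $q$ the following statements hold.

{\rm (i)} The spectrum of $H$ in ${\mathcal I}_q$ is almost surely pure point, and
\begin{equation}\label{dl}
\E\sup_{|g|\le1}\|\chi_x\,g(H)\one_{{\mathcal I}_q}(H)\chi_0\|_2^2\le C_q\la x\ra^{-n},\quad x\in\Z^2,
\end{equation}
the supremum being taken over Borel functions.

{\rm (ii)} For every $E\in{\mathcal I}_q$ we have \eqref{fermi} and $\sigma_H(E)=q+1$.
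\end{theorem}

Our principal result combines these two theorems.

\begin{theorem}\label{th3}
Assume {\rm (L)}. For every $w<1/2$ there exists $k_0$ such that
$$
\sigma_H(E)=k\quad\text{whenever}\quad k\in\Z,\quad k\ge k_0,\quad|\ff(E)-k|\le w .
$$
Under {\rm (S)} the same is true for some $w>0$.
\end{theorem}
\begin{proof}
Take an admissible $\theta$ with $\nu(\{\theta\})=0$. By \eqref{tf}, the values of $\ff$ at the endpoints of ${\mathcal I}_q$ are $q+1\mp\nu((\theta,\infty))+o(1)$. As $\ff$ is monotone, any $w<\nu((\theta,\infty))$ will do. This number is positive. In case (L) the law $\nu$ is a nondegenerate Gaussian, so the number tends to $1/2$ as $\theta\downarrow0$.
\end{proof}

We add a few comments.
\begin{itemize}
\item The orbit average $V*\delta_{r_q}$ is Gaussian with variance $\eps_q^2(\m(\R^2)+o(1))$. So the averaging principle predicts a Gaussian $\nu$. In case (L) this is correct, and the mean-value transform appears just as in \cite{lr}. In case (S) it is false for every $u$ and $B$, since
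$$
M_4=2M_2^2+\iint\cos(\xi\wedge\eta/B)\,\m(d\xi)\m(d\eta)<3M_2^2 .
$$
Normalized to unit variance, $\nu$ then tends to the semicircle law as $B\to0$, and to the Gaussian law as $B\to\infty$. In the physics literature the semicircle goes back to Ando and Uemura \cite{au}, and the crossover in high levels to Raikh and Shahbazyan \cite{rs}.
\item In case (L) the guiding centre drifts along the level lines of the orbit average, and these percolate only at the level zero. This picture comes from physics \cite{tr,fdps}. Percolation was used rigorously for $B\to\infty$ in \cite{ch}.
\item The main obstacle is dependence. In case (L) it is present at all scales. In case (S) we must start at a scale independent of $q$, while all orbits with centres closer than $2r_q$ intersect. We therefore run the multiscale analysis of \cite{fs,dk} without independence. We unfold it into trees, as is done for correlated percolation in \cite{rsz}, and prove a Wegner estimate for arbitrarily many boxes at once (Proposition \ref{pres}).
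\item We do not treat $\rho=3/2$. In case (S) we do not prove that $w$ can approach $1/2$.
\end{itemize}

\section{Auxiliary results}\label{s3}
From now on $q$ is large, $\eps:=\eps_q$ and $R:=r_q$, so that $\eps\asymp R^{-\varkappa}$. Unless stated otherwise, the positive constants $c,C$ do not depend on $q$.

\subsection{Guiding centres and coherent states}
The operators $X_1:=x_1+\Pi_2/B$ and $X_2:=x_2-\Pi_1/B$ commute with $\Pi_1,\Pi_2$, and $[X_1,X_2]=-i/B$. Accordingly, $L^2(\R^2)=\ell^2(\Z_+)\otimes L^2(\R)$, where $P_s$ projects onto $e_s\otimes L^2(\R)$ and $X$ acts in the second factor (see \cite[Section 2]{prvb}). So do the magnetic translations $\tau_\cc:=e^{iB\cc\wedge X}$, which satisfy $|\tau_\cc\psi|(x)=|\psi|(x-\cc)$ and $(X-\cc)\tau_\cc=\tau_\cc X$.

Let $g_0$ be the normalized ground state of $|X|^2$. Put $\phi_s:=e_s\otimes g_0$ and $\phi_{s,\cc}:=\tau_\cc\phi_s$. With $t=B|x|^2/2$, Stirling's formula gives
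\begin{equation}\label{ring}
|\phi_s(x)|^2=\frac B{2\pi}\,\frac{t^se^{-t}}{s!}\le Cr_s^{-1}e^{-c(|x|-r_s)^2}.
\end{equation}
The map $(U\psi)_s(\cc):=\la\psi,\phi_{s,\cc}\ra$ is an isometry into $L^2(\R^2,\frac B{2\pi}d\cc;\ell^2(\Z_+))$. Functions of $H_0$ act in this space too, diagonally in $s$. For $a\in\Z^2$ let $Q_a$ be the multiplication by $\chi_a(\cc)$, and put
$$
Q_\Omega:=\sum_{a\in\Omega}Q_a,\qquad \Lambda(a,L):=\{b\in\Z^2:|b-a|\le L\}.
$$
Note that $V$ and polynomially bounded functions of $H_0$ preserve the Schwartz class ${\mathcal S}$.

With ${\rm L}_q$ the Laguerre polynomial, we have
\begin{equation}\label{lag}
P_qe^{i\xi\cdot x}P_q={\mathcal L}_q(\xi)e^{i\xi\cdot X}P_q,\qquad {\mathcal L}_q(\xi):={\rm L}_q(|\xi|^2/2B)e^{-|\xi|^2/4B}.
\end{equation}
By \cite[Eq. (3.10)]{prvb} and the standard bound on the Fourier transform of a symbol (see \cite[Section 3.2]{lr} for both),
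\begin{equation}\label{bes}
|{\mathcal L}_q(\xi)-J_0(R|\xi|)|\le CR^{-3/2}\la\xi\ra^6,\qquad |\hat u(\xi)|\le C_n|\xi|^{\rho-2}\la\xi\ra^{-n}.
\end{equation}
Recall also that $|J_0(t)|\le C\la t\ra^{-1/2}$. We set $\m_q(d\xi):=\eps^{-2}|\hat u(\xi)|^2{\mathcal L}_q(\xi)^2d\xi$.

\begin{lemma}\label{lme}
Let $k_s:=\la\cdot\ra^{-\rho}*\delta_{r_s}$. For every $n$,
$$
|\la u(\cdot-y)\phi_{s',\cc'},\phi_{s,\cc}\ra|\le C_n\la\cc-\cc'\ra^{-n}k_s(y-\cc)^{1/2}k_{s'}(y-\cc)^{1/2}.
$$
\end{lemma}
\begin{proof}
A function $f\in{\mathcal S}(\R)$ is a superposition of the $\tau_\cc g_0$ with rapidly decaying coefficients. Hence \eqref{ring} gives $|(e_s\otimes f)(x)|^2\le C_nr_s^{-1}\la|x|-r_s\ra^{-n}$. For $\psi=e_s\otimes\tau_\cc f$, integration in polar coordinates then yields
$$
\int\la x-y\ra^{-\rho}|\psi(x)|^2dx\le Ck_s(y-\cc).
$$
Let $\psi'=e_{s'}\otimes\tau_{\cc'}f'$, and let $v$ be a derivative of $u(\cdot-y)$ of any order. By the Cauchy--Schwarz inequality, $|\la v\psi',\psi\ra|^2\le Ck_s(y-\cc)k_{s'}(y-\cc')$. Moreover,
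$$
(\cc_j-\cc_j')\la v\psi',\psi\ra=\la v(X_j-\cc_j')\psi',\psi\ra-\la v\psi',(X_j-\cc_j)\psi\ra+\la[X_j,v]\psi',\psi\ra ,
$$
and the three terms on the right are again of this form. Iteration gains any power of $\la\cc-\cc'\ra$. Finally, $k_{s'}(y-\cc')\le C\la\cc-\cc'\ra^\rho k_{s'}(y-\cc)$.
\end{proof}

\subsection{The rescaled potential as a random matrix}
Set $\zeta:=\varkappa/8$, $d_q:=1$, and $d_s:=\eps^{1/4}|s-q|^{\zeta-1/2}$ for $s\ne q$. Define
$$
D:=\sum_sd_sP_s,\qquad Y:=\eps^{-1}DVD,\qquad h:=\eps^{-1}\sum_sd_s^2k_s .
$$
Put $R_*:=R$, $\gamma:=2\varkappa/3$ in case (L), and $R_*:=1$, $\gamma:=\rho-3/2$ in case (S).

\begin{lemma}\label{lh}
We have $\|h\|_{L^2}\ge c$, and
\begin{equation}\label{h1}
\la h,h(\cdot-\cc)\ra\le C(1+|\cc|/R_*)^{-\gamma},
\end{equation}
\begin{equation}\label{h2}
\eps^{-1}(u*h)(x)\ge cR_*^{-1}\la|x|-R\ra^{-2}.
\end{equation}
In case {\rm (L)} we also have $\int_{|y|>r}h^2dy\le C(R/r)^\gamma$.
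\end{lemma}
\begin{proof}
Since $\eps^{1/2}q^{2\zeta}\asymp1$, summation gives
\begin{equation}\label{sum}
\sum_sd_s^2r_s^{-\varkappa'}\le CR^{-\varkappa'},\qquad 2\varkappa/3\le\varkappa'\le\varkappa .
\end{equation}
By Plancherel's theorem in polar coordinates,
$$
\la k_s,k_{s'}(\cdot-\cc)\ra\le C\int_0^\infty t^{2\rho-3}\la t\ra^{-4}\la r_st\ra^{-1/2}\la r_{s'}t\ra^{-1/2}\la|\cc|t\ra^{-1/2}dt .
$$
In case (S) this is at most $C(r_sr_{s'})^{-1/2}\la\cc\ra^{-\gamma}$. In case (L), H\"older's inequality bounds it both by $C(r_sr_{s'})^{-\varkappa}$ and by $C(r_sr_{s'}|\cc|)^{-2\varkappa/3}$. Now \eqref{sum} yields \eqref{h1}.

In case (L), treating $r_s\le r/2$ and $r_s>r/2$ separately, we find
$$
\|k_s\one_{|y|>r}\|\le C\min\{r_s^{-\varkappa},r^{-\varkappa}\}\le Cr_s^{-2\varkappa/3}r^{-\varkappa/3},
$$
and \eqref{sum} gives the last claim. Finally, $h\ge\eps^{-1}k_q$, $u*k_q\ge ck_q$, and $k_q(x)\ge cR^{-1}\la|x|-R\ra^{-2}$, while $k_q(x)\ge cR^{-\rho}$ for $|x|\le R$. These inequalities imply the two lower bounds.
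\end{proof}

Fix $N\ge1$; constants may depend on it. Define
$$
Y_{ab}:=Q_aUYU^*Q_b,\qquad F(\cc):=\eps^{-1}\la V\phi_{q,\cc},\phi_{q,\cc}\ra,
$$
$$
Z_a^2:=F(a)^2+\sum_b\la a-b\ra^{2N+4}\|Y_{ab}\|_2^2 .
$$
The Cauchy--Schwarz inequality and the Schur test give
\begin{equation}\label{schur}
\sum_b\la a-b\ra^N\|Y_{ab}\|\le CZ_a,\qquad\|Q_\Omega UY\|\le C\max_{a\in\Omega}Z_a .
\end{equation}
By Lemma \ref{lme}, there is a Hilbert-space-valued function $v_a$ such that
\begin{equation}\label{za}
Z_a=\Big\|\int v_a(y)W(dy)\Big\|,\qquad\|v_a(y)\|\le Ch(y-a).
\end{equation}

\begin{lemma}\label{lg}
Let $v_1,\dots,v_n$ be Hilbert-space-valued functions on $\R^2$, and assume that $\sum_j\int\|v_i(y)\|\|v_j(y)\|dy\le A$ for each $i$. Then
$$
\E\exp\Big(\frac1{4A}\sum_i\Big\|\int v_i\,dW\Big\|^2\Big)\le e^{n/2}.
$$
\end{lemma}
\begin{proof}
The sum is the quadratic form in $W$ of an operator $S\ge0$ with $\Tr S\le nA$. The Schur test for the Gram matrix of the functions $\|v_i(\cdot)\|$ gives $\|S\|\le A$. So the expectation equals $\det(1-S/2A)^{-1/2}\le\exp(\Tr S/2A)$.
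\end{proof}
In particular, $Z_a$ has Gaussian tails, uniformly in $q$. The next lemma shows that in case (L) the operator $\eps^{-1}P_qVP_q$ is locally close to the scalar $F$. Put
$$
(Z_a')^2:=\sum_b\la a-b\ra^{2N+4}\big\|Q_aUP_q\big(\eps^{-1}V-F(a)\big)P_qU^*Q_b\big\|_2^2,
$$
and note that $Z_a'\le CZ_a$.

\begin{lemma}\label{lsc}
In case {\rm (L)} we have
$$
\E(Z_a')^2\le CR^{2\rho-3},\qquad\E|F(\cc)-F(\cc')|^2\le CR^{2\rho-3}|\cc-\cc'|^2.
$$
\end{lemma}
\begin{proof}
Let $\omega_{\cc,\cc'}(\xi):=\la e^{i\xi\cdot X}\tau_{\cc'}g_0,\tau_\cc g_0\ra$. By \eqref{lag}, the linear map sending $\eps^{-1}\la V\phi_{q,\cc'},\phi_{q,\cc}\ra$ to $\omega_{\cc,\cc'}$ is isometric from $L^2(\Pb)$ to $L^2(\m_q)$. By stationarity we may take $a=0$. The functions $\omega_{\cc,\cc'}$ are Gaussians. They satisfy $|\omega_{\cc,\cc}-\omega_{\cc',\cc'}|\le|\xi||\cc-\cc'|$ and
$$
|\omega_{\cc,\cc'}(\xi)-\omega_{0,0}(\xi)\omega_{\cc,\cc'}(0)|\le C_n|\xi|\la\xi\ra^n\la\cc'\ra^{-n},\quad|\cc|\le1 .
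$$
Finally, \eqref{bes} gives $\int|\xi|^2\la\xi\ra^{2n}d\m_q\le C_n\eps^{-2}R^{-1}\le C_n'R^{2\rho-3}$.
\end{proof}

\subsection{Covariant operators}
Here $H$ may be replaced by $H_0+\alpha V$, with bounds uniform in $\alpha\in[0,1]$. Let $A$ be a bounded random operator, covariant under the magnetic translations. Resolving the identity in the $\chi_x$ and in the $\phi_{s,\cc}$, and translating, we find
\begin{equation}\label{cov}
\E\|A\chi_0\|_2^2=\E\|\chi_0A\|_2^2=\frac B{2\pi}\sum_s\E\|A\phi_s\|^2 .
\end{equation}
Thus $\ff(E)=\sum_sn_s((-\infty,E])$, with the probability measures $n_s(\Delta):=\E\|\one_\Delta(H)\phi_s\|^2$. They satisfy
\begin{equation}\label{ns}
\int(E-\lambda_s)^2dn_s=\|u\|_{L^2}^2,\qquad\int(E-\lambda_s)^{2j}dn_s\le C_j\lambda_s^j,
\end{equation}
the first integral being multiplied by $\alpha^2$ in general. Indeed, $(H-\lambda_s)^j\phi_s={\mathcal D}_j\phi_s$, where ${\mathcal D}_0=1$ and ${\mathcal D}_{j+1}=[H_0,{\mathcal D}_j]+V{\mathcal D}_j$. This operator has degree at most $j$ in $\Pi_1,\Pi_2$, and its coefficients are polynomials in $V$ and its derivatives.

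For large $|x|$ let $\cP:=\sum_{s\le|x|}P_s$ and $\Lambda:=\Lambda(0,|x|/4)$. Then $\|\cP\chi_0\|^2_2\le C|x|$. For fixed $E$, relations \eqref{cov}, \eqref{ns} and \eqref{ring} give
\begin{equation}\label{cut}
\E\|\FP_E(1-\cP)\chi_0\|_2^2+\|(1-Q_\Lambda)U\cP\chi_0\|_2^2=O(|x|^{-\infty}).
\end{equation}

\begin{lemma}\label{lsm}
If $\varphi'\in C_0^\infty(\R)$ and $\varphi=0$ near $+\infty$, then $\E\|\chi_x\varphi(H)\chi_0\|_2^2=O(|x|^{-\infty})$.
\end{lemma}
\begin{proof}
The operator ${\mathcal H}:=H_0+|X|^2$ commutes with $H_0$. The norm $\|\psi\|_{(n)}:=\|{\mathcal H}^n\psi\|$ controls all monomials of degree at most $2n$ in $x$ and $\nabla$. The commutator $[{\mathcal H}^n,V]$ is a sum of derivatives of $V$ times monomials of degree at most $2n-1$. By interpolation,
$$
\|[{\mathcal H}^n,V]\psi\|\le C\Xi_{2n}\|\psi\|_{(n)}^{1-1/(4n)}\|\psi\|^{1/(4n)} .
$$
Integrating the resulting differential inequality, we get
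$$
\|e^{itH}\psi\|_{(n)}\le C(1+\Xi_{2n}|t|)^{4n}\|\psi\|_{(n)}.
$$
To justify this, first cut $V$ off smoothly outside a large disc, and then use strong resolvent convergence.

Write $\varphi'(E)=\int w(t)e^{itE}dt$ with $w\in{\mathcal S}(\R)$. Then
$$
\varphi(H)\phi_s=\varphi(0)\phi_s+\int_\R\int_0^1w(t)e^{itt'H}H\phi_s\,dt'dt,
$$
so that $\E\|\la\cdot\ra^{2n}\varphi(H)\phi_s\|^2\le C(1+s)^{2n+2}$. By covariance, $\E\|\chi_x\varphi(H)\cP U^*Q_\Lambda\|_2^2\le C|x|^{5-2n}$. It remains to use \eqref{cut}.
\end{proof}

We also need the index theorem for the Hall conductance.

\begin{pr}[\cite{bes,ass,ag,gks2}]\label{pind}
Let $\FP$ be a covariant family of orthogonal projections over an ergodic probability space. If it satisfies \eqref{fermi} with $n$ large enough, then its Hall conductance is an integer.
\end{pr}
\noindent
The usual proof does not refer to the Hamiltonian. Let $\Gamma$ be the multiplication by $(x_1+ix_2)/|x|$, and put $T:=\FP-\Gamma\FP\Gamma^*$. Then
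$$
(\E\|T\|_3^3)^{1/3}\le C\sum_{x\in\Z^2}\la x\ra(\E\|\chi_x\FP\chi_0\|_2^2)^{1/3}<\infty.
$$
So $\Tr T^3$ is a Fredholm index. It is almost surely constant by ergodicity, and Connes' area formula identifies its mean with the conductance, up to sign.

\section{Proof of Theorem \ref{th1}}\label{s4}
\subsection{Moments of the Berezin--Toeplitz operator}
Let $T:=\eps^{-1}P_qVP_q=P_qYP_q$, acting on ${\mathcal S}$. Wick's formula, \eqref{lag}, and the relation $e^{i\xi\cdot X}e^{i\eta\cdot X}=e^{i\xi\wedge\eta/2B}e^{i(\xi+\eta)\cdot X}$ give
$$
\E\la T^n\phi_q,\phi_q\ra=M_n(\m_q).
$$
We claim that $\m_q\to\m$ weakly. By \eqref{bes} we may replace ${\mathcal L}_q(\xi)$ by $J_0(R|\xi|)$.

In case (S) we have $\eps^{-2}=BR$. The claim follows from $\pi tJ_0(t)^2=1+\sin2t+o(1)$, dominated convergence, and the Riemann--Lebesgue lemma.

In case (L) the mass outside any neighbourhood of the origin is $O(\eps^{-2}R^{-1})=o(1)$. The total mass is
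$$
\eps^{-2}\|u*\delta_R\|^2=B^{2\rho-2}\|(R^\rho u(R\,\cdot))*\delta_1\|^2 .
$$
It tends to $\m(\R^2)$ by dominated convergence, because $|\cdot|^{-\rho}*\delta_1\in L^2$.

Hence $M_n(\m_q)\to M_n:=M_n(\m)$. If $n$ is a power of two, repeated use of the Cauchy--Schwarz inequality gives $\la T^{2n}\phi_q,\phi_q\ra\ge F(0)^{2n}$. The variance of $F(0)$ tends to $v:=\int e^{-|\xi|^2/2B}d\m>0$. Therefore
\begin{equation}\label{mb}
M_{2n}\le(2n-1)!!\,M_2^n\ \text{ for all }n,\qquad M_{2n}\ge(2n-1)!!\,v^n\ \text{ for }n=2^j.
\end{equation}

\subsection{Passing from $P_qVP_q$ to $H$}
Let $G_0:=\sum_{s\ne q}(\lambda_s-\lambda_q)^{-1}P_s$ and $S:=P_q-G_0VP_q+(G_0V)^2P_q$. On ${\mathcal S}$ we have
$$
(H-\lambda_q)S=P_qVP_q-P_qVG_0VP_q+V(G_0V)^2P_q .
$$
Write $G_0=\eps^{-1/2}D\Gamma_0D=\eps^{-1/4}\Gamma_1D$. Here $\Gamma_0$ and $\Gamma_1$ are uniformly bounded functions of $H_0$ vanishing at $\lambda_q$, and $|\Gamma_1(\lambda_s)|\le C|s-q|^{-1/2-\zeta}$. Then
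$$
G_0VP_q=\eps^{3/4}\Gamma_1YP_q,\qquad P_qVG_0VP_q=\eps^{3/2}P_qY\Gamma_0YP_q,
$$
$$
(G_0V)^2P_q=\eps^{5/4}\Gamma_1Y\Gamma_0YP_q .
$$
Suppose that $\psi$ is obtained from $\phi_q$ by applying a fixed number of factors $Y$ and uniformly bounded functions of $H_0$. Since $\|Y_{ab}\|\le Z_a\la a-b\ra^{-3}$, H\"older's inequality gives $\sum_a(\E\|Q_aU\psi\|^4)^{1/4}\le C$. Further, $\E\|V\Gamma_1U^*Q_a\|_2^4\le C$, because $\sum_s|\Gamma_1(\lambda_s)|^2\le C$. Hence $\E\|\psi\|^2+\E\|V\Gamma_1\psi\|^2\le C$.

Put $\tilde H:=\eps^{-1}(H-\lambda_q)$ and $\psi_n:=ST^n\phi_q$. For fixed $n$ we have shown that
$$
\psi_n=T^n\phi_q+O(\eps^{3/4}),\qquad\tilde H\psi_n=\psi_{n+1}+O(\eps^{1/4})\quad\text{in }L^2(\Pb;L^2(\R^2)).
$$
So the functions $\Phi_n(t):=\E\la e^{it\tilde H}\psi_n,\phi_q\ra$ satisfy $\Phi_n'=i\Phi_{n+1}+o(1)$ uniformly in $t$. Integrating $n$ times, we obtain
$$
\limsup_{q\to\infty}\Big|\E\la e^{it\tilde H}\phi_q,\phi_q\ra-\sum_{j<n}\frac{(it)^j}{j!}M_j\Big|\le\frac{|t|^n}{n!}M_{2n}^{1/2}.
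$$
By \eqref{mb} and L\'evy's theorem, the law of $(E-\lambda_q)/\eps_q$ under $n_q$ converges weakly to a measure $\nu$. Its characteristic function is the even entire function $\sum_j(it)^jM_j/j!$. Thus $\nu$ is symmetric and is determined by its moments $M_j$. By \eqref{mb} its support is unbounded.

Finally, for $E=\lambda_q+y\eps_q$,
$$
\ff(E)-q=n_q((-\infty,E])+\sum_{s>q}n_s((-\infty,E])-\sum_{s<q}n_s((E,\infty)).
$$
By \eqref{ns}, the terms of the two sums are at most $C|s-q|^{-2}$. For fixed $s-q$ they tend to zero, by the convergence just proved at the level $s$. This gives \eqref{tf}.\qed

\section{Proof of Theorem \ref{th2}}\label{s5}
In this section $H=H_0+\alpha V$ with $\alpha\in[0,1]$, and
$$
E\in I^\pm:=\{E:\ \theta\eps\le\pm(E-\lambda_q)\le B\}.
$$
The bounds are uniform in $\alpha$ and $E$. We use the exponents
$$
p:=10/\zeta,\qquad\beta:=1+\lceil(p+6)/\gamma\rceil,\qquad\delta:=|\rho-3/2|/5,
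$$
which depend only on $\rho$. We fix a large $\tau\ge20\beta$, and put $N:=\lceil(\tau+4)/\delta\rceil$. The scales are $\ell_{k+1}:=\ell_k^{2\beta}$.

In case (L) we take $\ell_0:=R^2$, and constants may depend on the given $\theta$. In case (S), $\ell_0$ is a large constant and $\theta\ge1$ is chosen after it; constants do not depend on $\ell_0$ or $\theta$. In both cases $R_*\le\ell_0$.

\subsection{Passing to a lattice problem}
Set
$$
G:=|H_0-E|^{-1/2},\qquad\Sigma:={\rm sign}(H_0-E),\qquad\Theta:=(\alpha\eps)^{1/2}GD^{-1}.
$$
The value $\Theta_s$ of $\Theta$ on the $s$th level satisfies
\begin{equation}\label{theta}
\Theta_q\le\theta^{-1/2},\qquad\Theta_s\le C\eps^{1/4}|s-q|^{-\zeta}\quad(s\ne q).
\end{equation}
Let $K$ be the matrix with blocks $K_{ab}:=\Theta Y_{ab}\Theta$, and let $\M:=\Sigma+K$. Then
$$
\M UG^{-1}\psi=UG(H-E)\psi,\qquad\psi\in{\mathcal S}.
$$
We write $\M_\Lambda$, $K_\Lambda$ for the compressions to the range of $Q_\Lambda$. Put
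$$
|f|_a:=\|Q_af\|,\qquad[f]_{a,\ell}:=\sup_b\,(1+|a-b|/\ell)^{-N}|f|_b .
$$
We call a site $a$ {\em $\ell$-good} (at the energy $E$) if
$$
|f|_a\le\tfrac12[f]_{a,\ell}+\ell^N[\M f]_{a,\ell}\quad\text{for all }f\in U{\mathcal S}.
$$
If all sites of $\Lambda(a,\varrho)$ are $\ell$-good, then
\begin{equation}\label{iter}
|f|_a\le2\ell^N[\M f]_{a,\ell}+\sup_{|b-a|>\varrho}(1+|a-b|/\ell)^{-N}|f|_b .
\end{equation}
Indeed, $(1+|a-b|/\ell)^{-N}[\,\cdot\,]_{b,\ell}\le[\,\cdot\,]_{a,\ell}$. So the terms with $|b-a|\le\varrho$ in the supremum defining $[f]_{a,\ell}$ are at most $\frac12[f]_{a,\ell}+\ell^N[\M f]_{a,\ell}$, and \eqref{iter} follows.

Denote by $\partial_\varrho\Omega$ the set of sites within distance $\varrho$ of both $\Omega$ and $\Z^2\setminus\Omega$.

\begin{lemma}\label{lstep}
Let $L$ be large, $1\le\ell\le L^{1/2}$, $\ell L^\delta\le\varrho\le L$, and $a\in\Omega\subset\Lambda:=\Lambda(a,L)$. Assume that all sites of $\partial_{2\varrho}\Omega$ are $\ell$-good, that $Z_b\le L$ on $\Lambda$, and that $\|\M_\Lambda^{-1}\|\le L^\tau$. Then $a$ is $L$-good.
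\end{lemma}
\begin{proof}
Put $\eta:=(\ell/\varrho)^N[f]_{a,L}+\ell^N[\M f]_{a,L}$. If $|b-a|\le2L$ and $|b-b'|>\varrho$, then
\begin{equation}\label{far}
(1+|b-b'|/\ell)^{-N}(|f|_b+|f|_{b'})\le C\eta .
\end{equation}
Hence \eqref{iter} gives $|f|_b\le C\eta$ on $\partial_\varrho\Omega$. Next,
$$
\|\M_\Lambda Q_\Omega f\|\le\|Q_\Omega\M f\|+\sum_{b\in\Omega,\,b'\notin\Omega}\|K_{bb'}\|(|f|_b+|f|_{b'}).
$$
If $|b-b'|\le\varrho$ in this sum, both sites lie in $\partial_\varrho\Omega$. Otherwise \eqref{far} applies. By \eqref{schur}, the right-hand side is at most $CL^3\eta$. Thus $|f|_a\le CL^{\tau+3}\eta$, and the claim follows from the choice of $N$.
\end{proof}

\subsection{Simultaneous resonances}
For $\Lambda=\Lambda(a,L)$ define the events
$$
{\rm Fld}(a,L):=\{\max_{b\in\Lambda}Z_b>L\},\qquad
{\rm Res}(a,L):=\{{\rm dist}(0,\sigma(\M_\Lambda))\le2L^{-\tau}\}\setminus{\rm Fld}(a,L).
$$
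We call a finite family $(a_i,L_i)$ with $L_i\ge\ell_0$ {\em sparse} if
\begin{equation}\label{sparse}
\sum_{j\ne i}\big(R_*/|a_i-a_j|\big)^\gamma\le L_i^{-p-1}\quad\text{for all }i.
\end{equation}
For such a family, choose a site in each $\Lambda(a_i,L_i)$, and apply \eqref{za}, \eqref{h1} and Lemma \ref{lg}. Summing over the choices, we get
\begin{equation}\label{fld}
\Pb\Big(\bigcap_i{\rm Fld}(a_i,L_i)\Big)\le\prod_iCL_i^2e^{-cL_i^2}\le\prod_iL_i^{-20\tau}.
\end{equation}

\begin{pr}\label{pres}
If $\ell_0$ is large, then every sparse family $(a_i,L_i)_{i=1}^n$ satisfies
$$
\Pb\Big(\bigcap_i{\rm Res}(a_i,L_i)\Big)\le\prod_iL_i^{p+5-\tau}.
$$
\end{pr}
\begin{proof}
{\em Step 1: Gaussian coordinates.} Let $h_i:=h(\cdot-a_i)$ and $\Lambda_i:=\Lambda(a_i,L_i)$. By Lemma \ref{lh} and \eqref{sparse}, the Gram matrix of the $h_i$ lies between $c$ and $C$. Write $W=W'+\sum_iz_ih_i$ with $z\in\R^n$ independent of $W'$. The density of $z$ is at most $C^ne^{-c|z|^2}$.

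Fix $W'$. Then $\M_{\Lambda_i}$ is an affine function of $z$, with partial derivatives
$$
K^{ij}=\alpha\,Q_{\Lambda_i}UG(u*h_j)GU^*Q_{\Lambda_i}.
$$
By \eqref{za}, the Lipschitz constant of $Z_b$ in $z_j$ is at most $C\la h(\cdot-b),h_j\ra$. In the same way, \eqref{schur}, \eqref{h1} and \eqref{sparse} give
\begin{equation}\label{kij}
\|K^{ii}\|\le C,\qquad\sum_{j\ne i}\|K^{ij}\|\le\tfrac12L_i^{-p}.
\end{equation}

Divide $\R^n$ into cubes of a small constant side, so that on a cube each $\M_{\Lambda_i}$ varies by at most $1/4$, and each $Z_b$, $b\in\Lambda_i$, by at most $1$. Consider a cube which meets our event. Throughout it, $Z_b\le2L_i$ on $\Lambda_i$.

The operators $K_{\Lambda_i}(z)$ are compact. Compress $\M_{\Lambda_i}$ to a finite-dimensional $\Sigma$-invariant subspace, so large that $K_{\Lambda_i}(z)$ changes by at most $L_i^{-\tau}$ on the cube. On our event, the resulting matrix has an eigenvalue of modulus at most $3L_i^{-\tau}$. Order the eigenvalues increasingly, and retain those which are that small somewhere in the cube. They stay in $[-\frac12,\frac12]$ on the whole cube. Since $\Sigma$ is unitary, their normalized eigenvectors $f$ satisfy
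\begin{equation}\label{kf}
\|K_{\Lambda_i}f\|\ge1/2 .
\end{equation}
In particular, their number is at most $4\|K_{\Lambda_i}\|_2^2\le CL_i^4$.

{\em Step 2: the retained eigenvalues move.} We claim that \eqref{kf} implies
\begin{equation}\label{speed}
\la K^{ii}f,f\ra\ge L_i^{-p}.
\end{equation}
Write $L=L_i$, and put
$$
S:=L^{2/\zeta}\ge L^{32},\qquad\cP:=\sum_{|s-q|\le S}P_s,\qquad g:=U^*f,\qquad\psi:=D\Theta g.
$$
Then $\|g\|\le1$, $\|\psi\|\le C$, and $\la K^{ii}f,f\ra=\eps^{-1}\la(u*h_i)\psi,\psi\ra$.

By \eqref{kf} and \eqref{schur}, $\|\Theta g\|\ge c/L$. By \eqref{theta}, $\|(1-\cP)\Theta\|\le CL^{-2}$, so also $\|\cP\Theta g\|\ge c/L$. Since $d_s\ge cS^{-1/2}\Theta_s$ for $|s-q|\le S$, we obtain
$$
\|\cP\psi\|\ge cS^{-1/2}\|\cP\Theta^2g\|\ge cS^{-1/2}\|\cP\Theta g\|^2\ge S^{-1}.
$$
The function $\cP\psi$ is a superposition of the $\phi_{s,\cc}$ with $|s-q|\le S$ and $|\cc-a_i|\le L+1$, with coefficients of bounded norm. For these $s$ we have $|r_s-R|\le CS^{1/2}$. By \eqref{ring}, the norm of $\cP\psi$ outside the set ${\mathcal O}:=\{x:||x-a_i|-R|\le S\}$ is at most $e^{-S}$. Hence
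$$
\|\cP\psi\|^2=\la\psi,\cP\psi\ra\le\|\one_{\mathcal O}\psi\|\|\cP\psi\|+Ce^{-S},
$$
and $\|\one_{\mathcal O}\psi\|\ge1/(2S)$. Now \eqref{h2} gives $\la K^{ii}f,f\ra\ge cL^{-1}S^{-4}\ge S^{-5}=L^{-p}$.

{\em Step 3: change of variables.} For each $i$ choose a retained eigenvalue $\mu_i$. If $z,z'$ lie in the cube, the Feynman--Hellmann formula along the segment, \eqref{kij} and \eqref{speed} yield
$$
\mu_i(z)-\mu_i(z')=\sum_jm_{ij}(z_j-z_j'),\qquad m_{ii}\ge L_i^{-p},\quad\sum_{j\ne i}|m_{ij}|\le\tfrac12L_i^{-p}.
$$
So the Lipschitz map $z\mapsto(\mu_1,\dots,\mu_n)$ is injective on the cube. Its Jacobi matrix obeys the same bounds almost everywhere. By diagonal dominance, its Jacobian is at least $\prod_i\frac12L_i^{-p}$. By the area formula, the set where $|\mu_i|\le3L_i^{-\tau}$ for all $i$ has volume at most $\prod_i12L_i^{p-\tau}$.

It remains to sum over the choices of the $\mu_i$ and over the cubes, using the bound on the density of $z$. The result is at most $\prod_iCL_i^{p+4-\tau}$.
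\end{proof}

\subsection{Percolation of the averaged potential}
Assume (L). Call an edge $e$ of $\Z^2$ {\em $\vartheta$-open} if $F(m_e)>\vartheta$, where $m_e$ is its midpoint.

\begin{pr}\label{pperc}
For every $\vartheta>0$, the probability that the $\vartheta$-open cluster of the origin leaves $\Lambda(0,R^2)$ is $O(R^{-\infty})$ as $q\to\infty$.
\end{pr}
For a fixed smooth field, results of this kind are known; see \cite{mrv}. We need bounds uniform in $q$, so we give a proof. Step 3 follows the variance method of \cite{cha,mrv}.

\begin{proof}
We have $F=k*W$ with $k:=\eps^{-1}u*|\phi_q|^2$ and $0\le k\le Ch$. So the covariance of $F$ is nonnegative, and obeys the bound \eqref{h1}. For an integer $r\ge6R$ let $\cA_r:=[-2r,2r]^2\setminus(-r,r)^2$. Let $\pi(r,\vartheta)$ be the probability that a $\vartheta$-open path crosses $\cA_r$, that is, joins its two boundaries inside it.

{\em Step 1: decoupling.} By \eqref{ring}, $|\nabla^jk(y)|\le C_j\eps^{-1}|y|^{-\rho-j}$ for $|y|\ge3R$. Let $F^{\rm far}$ be the contribution to $F$ of the noise at distance greater than $r/2$ from $\cA_r$. Then $\E\|F^{\rm far}(r\,\cdot)\|^2_{H^2(\cA_1)}\le C(R/r)^{2\varkappa}$. By Sobolev's inequality and Lemma \ref{lg},
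$$
\Pb\big(\sup_{\cA_r}|F^{\rm far}|>\eta\big)\le e(r,\eta):=2\exp\big(-c\eta^2(r/R)^{2\varkappa}\big).
$$
Consider integer translates of annuli $\cA_{r^{(i)}}$ whose $r^{(i)}/2$-neighbourhoods are disjoint. The corresponding fields $F-F^{\rm far}$ are independent. So the probability that all these annuli have $(\vartheta+2\eta)$-open crossings is at most
\begin{equation}\label{dec}
\prod_i\big(\pi(r^{(i)},\vartheta)+e(r^{(i)},\eta)\big)+\sum_ie(r^{(i)},\eta).
\end{equation}

{\em Step 2: the level zero.} The law of the $0$-open edges is invariant under the symmetries of $\Z^2$, and is positively associated by Pitt's theorem \cite{pitt}. It is self-dual, because $F$ is stationary and has the same law as $-F$. So rectangles are crossed in the short direction with probability at least $1/2$.

The theorem of K\"ohler-Schindler and Tassion \cite{kt} applies to every symmetric, positively associated bond percolation on $\Z^2$. It bounds the probability of a long crossing from below by a homeomorphism of $[0,1]$, depending only on the aspect ratio, evaluated at the probability of a short crossing. Four long dual crossings form a circuit. Hence $\pi(r,0)\le1-c_0$ with an absolute constant $c_0>0$.

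{\em Step 3: if $\vartheta>0$, then $\pi(r,2\vartheta)\to0$ as $r/R\to\infty$, uniformly in $q$.} Let ${\mathsf T}$ be the maximum, over the paths crossing $\cA_r$, of the least value of $F(m_e)$ on the path. Put $\Psi:=({\mathsf T}-\vartheta)_+$. This is a Lipschitz function of the nondegenerate Gaussian vector $(F(m_e))$. Its partial derivatives are the indicators of the almost surely disjoint events ${\mathcal E}_e:=\{{\mathsf T}=F(m_e)>\vartheta\}$.

Let $F^t:=tF+\sqrt{1-t^2}F'$, with $F'$ an independent copy of $F$. The Gaussian covariance formula reads
$$
{\rm Var}\,\Psi=\int_0^1\sum_{e,e'}{\rm Cov}(F(m_e),F(m_{e'}))\,\Pb(F\in{\mathcal E}_e,\ F^t\in{\mathcal E}_{e'})\,dt .
$$
Tile the plane by squares $\square$ of side $r':=\lceil\sqrt{rR}\,\rceil$, and put $p_\square:=\sum_{m_e\in\square}\Pb({\mathcal E}_e)$. Then $\sum p_\square\le1$.

On ${\mathcal E}_e$, a $\vartheta$-open path of diameter at least $r$ passes through $e$. It crosses all the annuli of sizes $10^ir'\le r/8$, $i\ge1$, centred at a corner of the square containing $m_e$. By \eqref{dec} and Step 2, $p_*:=\max p_\square\to0$ as $r/R\to\infty$.

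Pairs of squares which do not touch contribute at most $C(R/r')^\gamma$ to the variance. For the other pairs, Gaussian hypercontractivity bounds the joint probability by $(p_\square p_{\square'})^{1/(1+t)}$. Therefore
$$
{\rm Var}\,\Psi\le C(R/r')^\gamma+C\int_0^1p_*^{(1-t)/(1+t)}dt\longrightarrow0 .
$$
On the other hand, $\Pb(\Psi=0)\ge c_0$ implies ${\rm Var}\,\Psi\ge c_0\vartheta^2\pi(r,2\vartheta)$.

{\em Step 4: iteration.} A crossing of $\cA_{100r}$ contains crossings of two translates of $\cA_r$. Their centres can be taken in $r\Z^2$, on the boundaries of $[-110r,110r]^2$ and $[-190r,190r]^2$. The number of such pairs is an absolute constant $C_0$.

Put $r^{(j)}:=100^jm\lceil R\rceil$, $\eta_j:=\vartheta/(8(j+1)^2)$, $\vartheta_0:=\vartheta/2$, and $\vartheta_{j+1}:=\vartheta_j+2\eta_j<\vartheta$. By \eqref{dec}, the numbers $\pi_j:=\pi(r^{(j)},\vartheta_j)$ and $e_j:=e(r^{(j)},\eta_j)$ satisfy
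$$
\pi_{j+1}\le C_0\big((\pi_j+e_j)^2+2e_j\big).
$$
Given $n$, let $\eta:=100^{-n}/(6C_0)$. Choose the integer $m$, independent of $q$, so large that $\pi_0\le\eta$ and $e_j\le\eta^2100^{-nj}$ for all $j$. By induction, $\pi_j\le\eta100^{-nj}$. Now take the largest $j$ with $r^{(j)}\le R^2/4$.
\end{proof}

\subsection{Multiscale analysis}
\begin{pr}\label{pmsa}
Let $\theta$ be as in Theorem \ref{th2}, and let $q$ be large. Fix $k\ge0$.

{\rm (i)} For each $E\in I^\pm$, a given site is $\ell_k$-good with probability at least $1-\ell_k^{-0.7\tau}$.

{\rm (ii)} Let $|a-a'|\ge\ell_k^\beta$. Outside an event of probability $C\eps^{-1}\ell_k^{2-0.4\tau}$, at every $E\in I^\pm$ one of the sites $a,a'$ is $\ell_k$-good.
\end{pr}
\begin{proof}
{\em The initial scale in case} (S). Since $\Sigma f=\M f-Kf$, \eqref{schur} gives
$$
|f|_a\le|\M f|_a+C\|\Theta\|^2Z_a[f]_{a,1}.
$$
Take $\theta\ge2C\ell_0$, and then $q$ large. By \eqref{theta}, $a$ is $\ell_0$-good unless ${\rm Fld}(a,\ell_0)$ occurs.

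{\em The initial scale in case} (L). Put
$$
{\mathfrak b}_b:=(\pm F(b))_++Z_b'+\eps^{1/4}Z_b\le CZ_b .
$$
For $f\in U{\mathcal S}$, the definition of $Z_b'$ and \eqref{theta} give
$$
\big|\M f-(\Sigma+\Theta_q^2F(b)P_q)f\big|_b\le C{\mathfrak b}_b[f]_{b,1}.
$$
On the level $q$ we have $\Sigma=\mp1$. So if $\pm\Theta_q^2F(b)\le1/2$, the operator in parentheses has an inverse of norm at most $2$. Hence there is $c_1>0$ such that $b$ is $2$-good whenever ${\mathfrak b}_b\le c_1$.

Let $\varrho_0:=R^{(3/2-\rho)/2}$, which exceeds $2\ell_0^\delta$. Set
$$
{\mathfrak B}(a):=\min_{a\in\Omega\subset\Lambda(a,\ell_0)}\ \max_{b\in\partial_{2\varrho_0}\Omega}{\mathfrak b}_b .
$$
We claim that
\begin{equation}\label{bb}
\Pb({\mathfrak B}(a)>c_1/4)=O(R^{-\infty}).
\end{equation}
Take for $\Omega$ the $(c_1/8)$-open cluster of $a$ for the field $\pm F$. By Proposition \ref{pperc}, it lies in $\Lambda(a,\ell_0)$ with probability $1-O(R^{-\infty})$. Each $b\in\partial_{2\varrho_0}\Omega$ is within distance $C\varrho_0$ of an edge $e$ leaving $\Omega$, and there $\pm F(m_e)\le c_1/8$. By Lemma \ref{lsc} and \eqref{za}, the variables $|F(b)-F(m_e)|$, $Z_b'$ and $\eps^{1/4}Z_b$ are norms of Gaussian vectors with second moments $O(R^{-c})$. There are only polynomially many in $R$ to consider, so \eqref{bb} follows.

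Split the noise into its parts inside and outside the disc $|y-a|<\ell_0^\beta/4$. Mark the quantities computed from these parts by ``near'' and ``far''. Define
$$
{\rm Perc}(a):=\{{\mathfrak B}^{\rm near}(a)>c_1/2\},\qquad{\rm Far}(a):=\{\max_{b\in\Lambda(a,2\ell_0)}Z_b^{\rm far}>\ell_0^{-1}\}.
$$
As ${\mathfrak b}_b$ is subadditive in $W$, we have $|{\mathfrak B}-{\mathfrak B}^{\rm near}|\le C/\ell_0$ outside ${\rm Far}(a)$. By Lemma \ref{lstep}, $a$ is $\ell_0$-good unless one of ${\rm Fld}(a,\ell_0)$, ${\rm Res}(a,\ell_0)$, ${\rm Perc}(a)$, ${\rm Far}(a)$ occurs.

Let $(a_i,\ell_0)_{i=1}^n$ be a sparse family with mutual distances at least $\ell_0^\beta/2$. Then
\begin{equation}\label{pf}
\Pb\Big(\bigcap_i{\rm Far}(a_i)\Big)\le\ell_0^{-20\tau n},\qquad\Pb\Big(\bigcap_i{\rm Perc}(a_i)\Big)\le\ell_0^{-20\tau n}.
\end{equation}
The first bound is proved like \eqref{fld}, with $\ell_0^2Z_b^{\rm far}$ in place of $Z_b$. Here the diagonal terms in Lemma \ref{lg} are bounded by the last claim of Lemma \ref{lh}, and the others by \eqref{h1} and \eqref{sparse}. The events ${\rm Perc}(a_i)$ are independent. Each has probability $O(R^{-\infty})$, by \eqref{bb} and $\Pb({\rm Far}(a))\le C\ell_0^2e^{-c\ell_0^2}$. This gives the second bound.

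{\em The inductive step.} Let $L=\ell_{k+1}$. Suppose that $\Lambda(a,L)$ does not contain $4\beta$ sites which are not $\ell_k$-good and have mutual distances at least $\ell_k^\beta=L^{1/2}$. Then the sites of $\Lambda(a,L)$ which are not $\ell_k$-good are covered by fewer than $4\beta$ discs of radius $L^{1/2}$. Put $\varrho:=L/(80\beta)$. There is a disc $\Omega=\Lambda(a,r)$ such that $\partial_{2\varrho}\Omega$ lies in $\Lambda(a,L)$ and avoids these discs. By Lemma \ref{lstep}, $a$ is $L$-good unless ${\rm Fld}(a,L)$ or ${\rm Res}(a,L)$ occurs.

{\em Trees.} Define a {\em tree of level $k$ at $a$} recursively, as one of the following:
\begin{itemize}
\item a single leaf $(a,\ell_k)$, labelled by one of the events attached above to $a$ and $\ell_k$;
\item for $k\ge1$, a union of $4\beta$ trees of level $k-1$ at sites of $\Lambda(a,\ell_k)$ with mutual distances at least $\ell_{k-1}^\beta$.
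\end{itemize}
A tree {\em occurs} if the events at all its leaves occur. We have shown that if $a$ is not $\ell_k$-good, then some tree of level $k$ at $a$ occurs.

Such a tree has at most $(4\beta)^k$ leaves, all within distance $2\ell_k$ of $a$. Fix a leaf of scale $\ell_j$, and group the other leaves by the level $m+1>j$ at which they branch off. The $m$th group has at most $(4\beta)^{m+1}$ leaves, at distance at least $\ell_m^\beta/2$ from the fixed one. So the sum in \eqref{sparse} is at most
$$
2\sum_{m\ge j}(4\beta)^{m+1}\ell_m^{-\gamma(\beta-1)}\le\ell_j^{-p-1}.
$$
Thus the leaves form a sparse family. The same holds for the union of two trees of level $k$ at sites $a,a'$ with $|a-a'|\ge\ell_k^\beta$.

The probability that a tree occurs is at most the minimum of four probabilities, one for each type of label. Bound this minimum by the geometric mean with weight $0.85$ for Res and weight $0.05$ for each other type. By Proposition \ref{pres}, \eqref{fld} and \eqref{pf}, the result is at most $\prod L_i^{-0.8\tau}$, the product being over the leaves $(a_i,L_i)$.

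Let $w_k$ be the sum of these products over all trees of level $k$ at a given site. Then
$$
w_0\le4\ell_0^{-0.8\tau},\qquad w_{k+1}\le2\ell_{k+1}^{-0.8\tau}+(C\ell_{k+1}^2w_k)^{4\beta}.
$$
Since $\tau\ge20\beta$, induction gives $w_k\le\ell_k^{-0.7\tau}$. This proves (i). Likewise, at a fixed energy, trees occur at both $a$ and $a'$ with probability at most $w_k^2$.

Among the labels, only Res depends on $E\in I^\pm$. Outside ${\rm Fld}(a,L)$ we have
$$
\|\M_\Lambda(E)-\M_\Lambda(E')\|\le CL\eps^{-1}|E-E'|.
$$
The threshold in Res is twice the one needed in Lemma \ref{lstep}. Hence, if $a$ is not $\ell_k$-good at $E'$ and $|E-E'|\le\eps\ell_k^{-\tau-2}$, then a tree of level $k$ at $a$ occurs at the energy $E$. A union bound over a net of $C\eps^{-1}\ell_k^{\tau+2}$ energies gives (ii).
\end{proof}

\subsection{Passing from good sites to dynamical localization}
From now on $q$ is fixed, and constants may depend on it. Let $b\in\Z^2$ be far from the origin. Choose $\ell=\ell_k$ with $3\ell_k^\beta\le|b|<3\ell_{k+1}^\beta$, so that $\ell\ge c|b|^{1/(2\beta^2)}$.

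For $a\in\{0,b\}$ let $S_a$ be the set of $E\in I^\pm$ at which all sites of $\Lambda(a,\ell^3)$ are $\ell$-good. By Proposition \ref{pmsa}, outside an event of probability $C\ell^{14-0.4\tau}$ we have $S_0\cup S_b=I^\pm$ and $\Xi_0\le\ell$. We work outside that event.

Let $\psi\in C_0^\infty(\R^2)$ and $f:=UG^{-1}\psi$. Then $\Sigma f=UG(H-E)\psi-\alpha UGV\psi$. Expressing $x$ through $X$ and $\Pi$, we see that $\|Q_{b'}UG\la x\ra\|\le C\la b'\ra$. Hence
$$
|f|_{b'}\le C\ell\la b'\ra\big(\|\psi\|+\|(H-E)\psi\|\big),\quad b'\in\Z^2.
$$
For $E\in S_a$, inequality \eqref{iter} with $\varrho=\ell^3$ now gives
\begin{equation}\label{ap}
\|Q_aU\psi\|\le C\ell|b|\big(\ell^N\|(H-E)\psi\|+\ell^{-2N}\|\psi\|\big).
\end{equation}
This extends by closure to the domain of $H$.

Divide $I^\pm$ into $O(\ell^{3N})$ disjoint intervals $\Delta$ of length at most $\ell^{-3N}$. If $\Delta$ meets $S_a$, then \eqref{ap} yields $\|Q_aU\one_\Delta(H)\|\le C|b|\ell^{1-2N}$. Let $\Delta_0$ be the union of the intervals which meet $S_0$, and $\Delta_b$ the union of the others. Adding the squared norms, we get $\|Q_aU\one_{\Delta_a}(H)\|^2\le C|b|^2\ell^{2-N}$ for $a=0,b$. Consequently,
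\begin{equation}\label{gc}
\E\sup_{|g|\le1}\|Q_bUg(H)\one_{I^\pm}(H)U^*Q_0\|^2\le C\big(|b|^2\ell^{2-N}+\ell^{14-0.4\tau}\big)\le C\la b\ra^{-n-9},
\end{equation}
provided that $\tau$ was chosen large enough in terms of $n$ and $\rho$.

The interval ${\mathcal I}_q$ is the union of $I^+$ for the level $q$ and $I^-$ for the level $q+1$. So \eqref{gc} holds for $A:=g(H)\one_{{\mathcal I}_q}(H)$ as well. Apply \eqref{cut} on both sides of $A$. Up to an error which is independent of $g$ and is $O(|x|^{-\infty})$ in mean square,
$$
\|\chi_xA\chi_0\|_2\le C|x|^{1/2}\sum_{b\in\Lambda(x,|x|/4)}\ \sum_{b'\in\Lambda(0,|x|/4)}\|Q_bUAU^*Q_{b'}\| .
$$
Together with \eqref{gc} and covariance, this proves \eqref{dl}. We may assume that $n$ is large. Taking $g(E)=e^{-itE}$ and applying the RAGE theorem, we find that the spectrum in ${\mathcal I}_q$ is pure point. Part (i) is proved.

\subsection{The Hall conductance}
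Choose a smooth $\varphi$ with $0\le\varphi\le1$, equal to $1$ to the left of ${\mathcal I}_q$ and to $0$ to the right of it. For $E\in{\mathcal I}_q$ we have $\FP_E=\varphi(H)+g(H)\one_{{\mathcal I}_q}(H)$ with $|g|\le1$. Lemma \ref{lsm} and \eqref{dl} give \eqref{fermi}, uniformly in $(E,\alpha)\in{\mathcal I}_q\times[0,1]$.

For fixed $(E,\alpha)$, the energy $E$ is almost surely not an eigenvalue. Indeed, Proposition \ref{pmsa}(i) and the proof of \eqref{ap} show that $\|Q_aU\one_{\{E\}}(H)\|\le C\ell_k^{-N}$ with probability tending to one as $k\to\infty$, for every $a$.

Let $(E_j,\alpha_j)\to(E,\alpha)$ in this rectangle. The operators have a common core, so they converge in the strong resolvent sense. Hence the Fermi projections $\FP^{(j)}$ converge strongly to $\FP_E$, almost surely. By \eqref{cov}, \eqref{ns} and dominated convergence,
$$
\E\|(\FP^{(j)}-\FP_E)\chi_0\|_2^2\to0 .
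$$
Insert $\sum_x\chi_x=1$ between the three factors in the definition of $\sigma_H$. Each term of the resulting double series is then continuous in $(E,\alpha)$, and the series converges uniformly by \eqref{fermi}. So $\sigma_H$ is continuous on ${\mathcal I}_q\times[0,1]$. By Proposition \ref{pind} it is integer-valued, hence constant. At $\alpha=0$ it equals $q+1$. This completes the proof of Theorem \ref{th2}.\qed

\end{document}
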